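\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\epi}[2]{{\small\it\begin{quotation}#1\par\hfill --#2\end{quotation}}}

\title{Tensor product algebras and the growth of colored knot homology}
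\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Webster's knot homology grows at most exponentially with the color, for every simple Lie algebra and over every field. If the Lie algebra has $N$ positive roots, then the reduced homology of a knot with $c$ crossings, colored by a dominant weight $\la$, has dimension at most $2^{10Nc|\la|}$. This lifts the exponential bound of Garoufalidis and L\^e from quantum invariants to their categorifications.

We prove a companion bound for cables. For minuscule labels, and so for Khovanov--Rozansky homology, the homology of the $n$-cable of a link has dimension exponential in $n$, although the cabled diagram has $cn^2$ crossings.
\end{abstract}

\maketitle

\section{Introduction}

\epi{Population, when unchecked, increases in a geometrical ratio.}{Thomas Malthus (1798)}

Quantum knot invariants meet hyperbolic geometry when the color becomes large. The volume conjecture \cite{Kas,MM} predicts that the colored Jones polynomials of a hyperbolic knot grow exponentially, at a rate given by its volume. Garoufalidis and L\^e proved that the growth is never faster than exponential, for $\mathfrak{sl}_2$ and for every other simple Lie algebra except $G_2$ \cite{GL1,GL2}. All of these polynomials are Euler characteristics of the homology theories constructed by Webster \cite{Web17}; for $\mathfrak{sl}_2$, he identified these theories in \cite{Web16} with Khovanov homology and with the colored homology of Cooper and Krushkal \cite{CoKr}. It is natural to ask how fast the homology itself grows.

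A bound on an Euler characteristic does not answer this question. Physical arguments predict exponential growth \cite{GS,FGS}, and Wedrich proved exponential lower bounds for colored HOMFLYPT homology \cite{Wed}, but we know of no earlier exponential upper bound for Webster's homology of a general knot. For $\mathfrak{sl}_2$, the cube of resolutions of the $n$-cable only gives $2^{O(cn^2)}$. For other Lie algebras and non-minuscule colors, the definition does not even provide a finite complex: the algebras involved have infinite global dimension, and each cap in a diagram is computed by an infinite resolution.

Our aim is to prove the exponential upper bound in all types. Fix a simple Lie algebra $\fg$ with $N$ positive roots, and a field $\K$. For a dominant weight $\la$, put
\[|\la|=\max_{\alpha>0}\,\langle\la,\alpha^\vee\rangle .\]
We write $\cK(K;\la)$ for Webster's complex of a knot $K$ colored by $\la$. The {\bf reduced} complex $\tilde\cK(K;\la)$ is obtained by cutting $K$ open and applying the functor of the resulting $(1,1)$-tangle to the highest weight object. It categorifies the Reshetikhin--Turaev invariant normalized to be $1$ on the unknot. The dimension of a complex always means the total dimension of its cohomology.

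Section \ref{sec:algebras} collects what we need about tensor product algebras. In Section \ref{sec:knots}, we use standard modules to replace the tangle functors by a tensor network, and evaluate this network by travelling along the knot. The method is modelled on the universal invariants of Lawrence \cite{Law}, in which elements of the quantum group are slid along the knot like beads. Two points make it work. A strand which carries a projective module passes through a cap at no cost, so the infinite resolutions never appear. Also, the factorials which arise at a crossing occur as multiplicities of direct summands on both sides of an inequality, so they can be cancelled. The result is our main theorem.

\begin{theorem}\label{main}
Let $\fg$ be any simple Lie algebra and $\la$ any dominant weight. If the knot $K$ has a diagram with $c$ crossings, then
\[\dim\tilde\cK(K;\la)\le 2^{10Nc|\la|}.\]
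Moreover, $\cK(K;\la)$ is an iterated cone of at most $2^{10Nc|\la|}$ shifted copies of the complex of the unknot colored by $\la$.
\end{theorem}

Taking Euler characteristics gives the same bound for the sum of the absolute values of the coefficients of the normalized quantum invariant, with $G_2$ included. The order $c|\la|$ of the exponent cannot be improved in general. Indeed, for $\mathfrak{sl}_2$ the colored Jones polynomials of the figure-eight knot already grow exponentially \cite{Kas}, and $\dim\tilde\cK$ is multiplicative under connected sum.

There is a second way to produce large colors, which is to take cables. This is how Khovanov categorified the colored Jones polynomial \cite{Kho05}, and, as noted at the end of \cite{Web16}, the result is a different theory. We treat cables in Section \ref{sec:cables}. There we compare the half twist with a product of Rickard complexes. This follows the formula of Kirillov--Reshetikhin and Levendorskii--Soibelman for the $R$-matrix \cite{KR,LS}, and rests on a theorem of Losev in rank one \cite{Los}.

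\begin{theorem}\label{cables}
Let $L$ be a link whose components are labeled by minuscule representations of dimension at most $d$. Take a diagram of $L$ with $c$ crossings and $b$ local minima, and let $L^n$ be its blackboard $n$-cable. Then
\[\dim\cK(L^n)\le\bigl(d^{\,b}\,3^{4Nc}\bigr)^n .\]
\end{theorem}

In characteristic $0$, this applies to the $\mathfrak{sl}_r$ homology of Khovanov and Rozansky for every $r$, by \cite{MW}.

\section{Tensor product algebras}\label{sec:algebras}

\epi{\dots to divide each of the difficulties under examination into as many parts as possible\dots}{Ren\'e Descartes (1637)}

\subsection{Conventions}

Extending scalars changes no dimensions, so we take $\K$ algebraically closed. We use left modules, as in \cite{Web16}, and forget the internal grading. Complexes are bounded above and tensor products are derived. Every functor below is the tensor product with a complex of bimodules, and statements about functors are meant for these bimodules.

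We write $X\approx Y$ if $X$ is isomorphic to a shift of $Y$. We say that $X$ is {\bf built from} a list $Y_1,\dots,Y_n$ if there are maps $0=X_0\to\cdots\to X_n=X$ whose cones are shifts of the $Y_j$, in some order. Each vertex of a distinguished triangle is built from the other two. The relation is transitive and is preserved by triangulated functors.

Let $Q^+$ be the monoid generated by the simple roots $\alpha_i$, and let $\la^*=-w_0\la$. We fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$.

\subsection{Standardization}

For a sequence $\bla=(\la_1,\dots,\la_\ell)$ of dominant weights, let $T=T^\bla$ be the finite dimensional algebra of red and black strands from \cite[\S4]{Web17}. Its modules carry a categorical action of $\fg$ by exact biadjoint functors $E_i$ and $F_i$. These have divided powers, and
\begin{equation}\label{divided}
F_i^a\cong\bigl(F_i^{(a)}\bigr)^{\oplus a!},\qquad E_i^a\cong\bigl(E_i^{(a)}\bigr)^{\oplus a!}.
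\end{equation}
Reflection in a horizontal line is an anti-involution of $T$. We write $\dot X$ for the {\bf mirror} of a module or bimodule $X$ under it. The bimodules defining $E_i$ and $F_i$ are mirrors of each other.

Put $A=T^{\la_1}\otimes\cdots\otimes T^{\la_\ell}$. This is a product of algebras $A_\bmu=1_\bmu A$, indexed by the tuples $\bmu=(\mu_1,\dots,\mu_\ell)$ with $\mu_j$ a weight of $V_{\la_j}$. We write $\bmu\le\bmu'$ if $\sum_{j\le t}(\mu_j-\mu_j')$ lies in $Q^+$ for all $t$ and is $0$ for $t=\ell$.

Let $e_\bmu\in T$ be the sum of the basic idempotents in which, for each $j$, the roots labeling the black strands in the region right of the $j$th red strand add up to $\la_j-\mu_j$. Let $S_\bmu$ be the quotient of $Te_\bmu$ by the images of all maps from the $Te_{\bmu'}$ with $\bmu'>\bmu$. Then $S=\bigoplus S_\bmu$ is a $T$--$A$ bimodule, and $\bS=S\otimes_A-$ is the {\bf standardization functor}. We use two results from \cite[\S5]{Web17}; see also \cite[\S\S2--3]{LW}.

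\begin{itemize}
\item[(S1)] The functor $\bS$ is exact, $e_\bmu S_\bmu\cong A_\bmu$, and $T$ is standardly stratified for the order $\le$, with standard modules the standardizations of the indecomposable projective $A$-modules.
\item[(S2)] The functor $F_i\bS$ has a natural filtration with $\ell$ subquotients, the $j$th being $\bS$ composed with $F_i$ in the $j$th factor. The same holds for $E_i$.
\end{itemize}
For $\ell=2$, the filtration in (S2) is a natural exact sequence
\begin{equation}\label{coproduct}
0\to\bS(F_iM\boxtimes M')\to F_i\,\bS(M\boxtimes M')\to\bS(M\boxtimes F_iM')\to0 .
\end{equation}

\begin{lemma}\label{diagonal}
The bimodule $T$ is built from the bimodules $S_\bmu\otimes_A\dot S_\bmu$, one for each $\bmu$. Furthermore, $\dot S\otimes_TS\cong A$.
\end{lemma}

\begin{proof}
Both are standard consequences of (S1); see \cite{CPS}. For the first, refine $\le$ to a total order and filter $T$ by the ideals generated by the $e_\bmu$ in its final segments. Each layer is a stratifying ideal of the corresponding quotient of $T$, and so is isomorphic to $S_\bmu\otimes_A\dot S_\bmu$.

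For the second, $S_\bmu$ has a projective resolution which begins with $Te_\bmu$ and continues with sums of summands of the $Te_{\bmu'}$ for $\bmu'>\bmu$. On the other hand, $\dot S_\bnu e_{\bmu'}=0$ unless $\bmu'\le\bnu$. Hence $\dot S_\bmu\otimes_TS_\bmu\cong A_\bmu$, and $\dot S_\bnu\otimes_TS_\bmu=0$ unless $\bmu\le\bnu$. The mirror statement disposes of the case $\bmu<\bnu$.
\end{proof}

\subsection{Tangle functors}

Consider a diagram of a colored oriented tangle. A strand of color $\la$ is labeled $\la$ where it points up and $\la^*$ where it points down. Webster attaches a functor to each crossing, cup and cap. We use the following results from \cite[\S\S6--8]{Web17}. The object $v$ is always the simple module of highest weight over the relevant algebra $T^\la$.

\begin{itemize}
\item[(T1)] Up to isomorphism and shift, the composite functor depends only on the tangle. It commutes with the $E_i$ and $F_i$.
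\item[(T2)] The two crossings act by an equivalence $\bB$ and its inverse. The bimodule of $\bB$ is spanned by diagrams with one crossing of red strands. Its mirror is again the bimodule of $\bB$, with the two labels exchanged. On two strands,
\begin{equation}\label{top}
\bB\,\bS(M\boxtimes v)\cong\bS(v\boxtimes M).
\end{equation}
\item[(T3)] Up to shift, the cup from no strands to $(\la,\la^*)$ sends $\K$ to a simple module $L_\la$ which is killed by every $E_i$. On any number of strands, the bimodule of a cap is a shift of the mirror of the bimodule of the cup with the same labels.
\item[(T4)] Cutting $\bla$ into consecutive blocks gives an exact partial standardization functor, whose composition with the standardizations of the blocks is $\bS$. A crossing within one block commutes with this functor. A cup inserted between two blocks sends the partial standardization of $M\boxtimes M'$ to that of $M\boxtimes L_\la\boxtimes M'$, up to shift.
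\end{itemize}
The isomorphism \eqref{top} is given by the diagram in which the second red strand crosses all the other strands. Dots and black crossings slide past that strand, so the isomorphism is natural in $M$.

\subsection{One red strand}

The algebra $T^\la$ is a cyclotomic Khovanov--Lauda--Rouquier algebra. The Grothendieck group of its projective modules is a lattice in $V_\la$ \cite{KK,Web17}. Under this identification, $\dim\Hom$ is the positive definite form for which $v$ is a unit vector and $E_i$ is adjoint to $F_i$. For $\mathbf a\in\Z_{\ge0}^N$, put
\[F^{(\mathbf a)}=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)} .\]

\begin{lemma}\label{projectives}\mbox{}
\begin{enumerate}
\item Every indecomposable projective $T^\la$-module is a summand of some $F^{(\mathbf a)}v$ with all $a_j\le|\la|$.
\item If $u$ is a product of $r$ functors of the form $E_i^{(a)}$ or $F_i^{(a)}$, then the projective module $uv$ has at most $4^{r|\la|}$ indecomposable summands.
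\item If $\mu$ is an extremal weight of $V_\la$, then $1_\mu T^\la$ is a matrix algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Every irreducible constituent of $V_\la$ under the $i$th copy of $\mathfrak{sl}_2$ has highest weight at most $|\la|$.

(1) The products $\exp(t_1F_{i_1})\cdots\exp(t_NF_{i_N})$ are dense in the lower unipotent subgroup, so the classes of the $F^{(\mathbf a)}v$ span $V_\la$. The indecomposable projectives give a basis of $V_\la$, so each must occur in some $F^{(\mathbf a)}v$. This module is zero if some $a_j>|\la|$.

(2) On an orthonormal weight basis of the $\mathfrak{sl}_2$-module of highest weight $m$, the operator $F^{(a)}$ is a weighted shift. Its weights are
\[\binom{k+a}{a}^{1/2}\binom{m-k}{a}^{1/2}\le 2^{m}\qquad(0\le k\le m-a).\]
Thus $F_i^{(a)}$ and its adjoint $E_i^{(a)}$ have norm at most $2^{|\la|}$ on $V_\la$. The number of summands of $uv$ is at most $\dim\End(uv)$, which is the squared norm of its class.

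(3) The $\mu$ weight space is a line. It is spanned by a unit vector obtained from $v$ by applying divided powers. So there is just one indecomposable projective, and its endomorphism ring is $\K$.
\end{proof}

\section{Knot homology}\label{sec:knots}

\epi{``Begin at the beginning,'' the King said gravely, ``and go on till you come to the end: then stop.''}{Lewis Carroll (1865)}

\subsection{Networks}

Let $\Phi$ be the tensor product with a complex $X$ of $T^{\bla'}$--$T^{\bla}$ bimodules. We define its {\bf matrix} to be
\[[\Phi]=\dot S\otimes_{T^{\bla'}}X\otimes_{T^\bla}S .\]
It has one module structure for each endpoint. We call these its {\bf legs}. Taking matrices commutes with taking mirrors. With one red strand or none, we have $S=T$.

\begin{lemma}\label{local}
Let $\Phi_0$ be a crossing, cup or cap with no other strands. Let $\Phi$ be obtained by adding vertical strands on its left and right. Then $[\Phi]\approx A'\boxtimes[\Phi_0]\boxtimes A''$, where $A'$ and $A''$ are the identity bimodules for the added strands.
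\end{lemma}

\begin{proof}
Suppose that $\Phi_0$ is a crossing or a cup. By Lemma \ref{diagonal}, the functor $\Phi_0\bS$ is built from the functors $\bS\circ1_\bmu[\Phi_0]$. By (T4), the functor $\Phi\bS$ is then built from the $\bS\circ(A'\boxtimes1_\bmu[\Phi_0]\boxtimes A'')$. Apply $\dot S\otimes_T-$ and use Lemma \ref{diagonal} again. This shows that $[\Phi]$ is built from the complexes $A'\boxtimes1_\bmu[\Phi_0]\boxtimes A''$. They are cut out by orthogonal central idempotents, so $[\Phi]$ is their direct sum. The case of a cap is the mirror of the case of a cup.
\end{proof}

Regard a tangle diagram $D$ as a graph whose vertices are its crossings, cups and caps. Place the matrix $[\Phi_0]$ at each vertex. For each internal edge, with label $\la$, say, take the tensor product over $T^\la$ of the two legs which it joins. We call this {\bf contracting} the edge, and call the result the {\bf network} $\cN(D)$.

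If the complex at each vertex is replaced by a projective resolution over the tensor product of the algebras on its legs, all contractions become ordinary tensor products. Hence the order of contraction is immaterial, and $\cN(D)$ is a triangulated functor of the complex at any one vertex. We use the mirror to identify left and right modules, so that a module can be attached to any leg.

\begin{lemma}\label{network}
Let $\Phi$ be the functor of a diagram $D$. Then $[\Phi]$ is built from a list of complexes whose direct sum is a shift of $\cN(D)$. There is one complex for each way of assigning weights to the internal edges.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_r\cdots\Phi_1$, with one vertex in each slice. Insert the bimodule $T$ between consecutive slices and apply Lemma \ref{diagonal}. Then $[\Phi]$ is built from the complexes
\[[\Phi_r]1_{\bmu_{r-1}}\otimes\cdots\otimes1_{\bmu_2}[\Phi_2]1_{\bmu_1}\otimes1_{\bmu_1}[\Phi_1].\]
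By Lemma \ref{local}, these are the weight summands of $\cN(D)$.
\end{proof}

\subsection{Cups and caps}

Attaching a module to one leg of a cup or cap produces a complex on the other leg. We call this functor a {\bf transfer}.

\begin{lemma}\label{transfer}
A transfer sends an indecomposable projective module to a shift of an indecomposable projective module.
\end{lemma}

\begin{proof}
The matrices of cups and caps are mirrors of each other. So up to shift, every transfer $\tau$ is a transfer through some cap $\dot L_\la\otimes_TS$. Since $L_\la$ has weight $0$, it sends weight $\mu$ to weight $-\mu$.

As $E_iL_\la=0$, we have $\dot L_\la\otimes_TF_i\bS=0$. Tensoring \eqref{coproduct} with $\dot L_\la$ therefore moves $F_i$ from one leg to the other, up to shift. That is,
\[\tau F_i\approx E_i\tau .\]
The complex $\tau(v)$ lies in the lowest weight space, which is semisimple by Lemma \ref{projectives}(3). Hence it is a direct sum of shifts of projective modules. Each $E_i$ preserves projectives, and each indecomposable projective $P$ is a summand of a product of functors $F_i$ applied to $v$. It follows that $\tau(P)$ is also a direct sum of shifts of projective modules.

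Now follow the cap by a cup, so as to form a zigzag, and let $\tau'$ be the transfer through this cup. The weight at one end of a zigzag determines the weight on its middle edge. So Lemma \ref{network} identifies $\tau'\tau(P)$ with the value of the zigzag functor on $P$, and this is a shift of $P$ by (T1). In particular, no transfer kills a nonzero projective. Applying this to $\tau'$, we see that $\tau(P)$ has exactly one indecomposable summand.
\end{proof}

\subsection{Braiding}

For a word $\mathbf j=(j_1,\dots,j_r)$, put $F_{\mathbf j}=F_{j_1}\cdots F_{j_r}$. For $X\subset\{1,\dots,r\}$, let $\mathbf j_X$ be the corresponding subword and let $\mathbf j_X^{\rm op}$ be its reverse.

\begin{proposition}\label{crossing}
The functor $M\mapsto\bB\,\bS(M\boxtimes F_{\mathbf j}v)$ is built from the $3^r$ functors
\[M\mapsto\bS\bigl(F_{\mathbf j_Z}v\boxtimes F_{\mathbf j_Y}F_{\mathbf j_X^{\rm op}}M\bigr),\]
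one for each ordered decomposition $\{1,\dots,r\}=X\sqcup Y\sqcup Z$.
\end{proposition}

\begin{proof}
By \eqref{coproduct}, the functor $\bS(M\boxtimes F_jP)$ of $M$ is built from $F_j\bS(M\boxtimes P)$ and $\bS(F_jM\boxtimes P)$. Use this to remove the letters of $\mathbf j$ one at a time, starting with $j_1$. We find that $\bS(M\boxtimes F_{\mathbf j}v)$ is built from the functors
\[F_{\mathbf j_{X^c}}\,\bS\bigl(F_{\mathbf j_X^{\rm op}}M\boxtimes v\bigr),\qquad X\subset\{1,\dots,r\}.\]
By (T1) and \eqref{top}, the functor $\bB$ carries this to $F_{\mathbf j_{X^c}}\,\bS(v\boxtimes F_{\mathbf j_X^{\rm op}}M)$. Finally, use \eqref{coproduct} again to distribute the letters of $X^c$ between the two factors.
\end{proof}

In terms of networks, we have attached a projective module to the lower right leg of $[\bB]$. Each of the resulting terms is an external product. One factor is a projective module on the upper left leg, where the same strand leaves the crossing. The other is a bimodule joining the two legs of the other strand.

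As it stands, Proposition \ref{crossing} only leads to factorial bounds, because the modules $F_{\mathbf j}v$ are very large. The next result removes this loss. Call a function $\sigma$ from the objects of a triangulated category to $[0,\infty]$ a {\bf size function} if it is invariant under isomorphisms and shifts, additive on direct sums, and subadditive on distinguished triangles. The example to keep in mind is the dimension of a network, as a function of the complex placed at one vertex. For $\mathbf x,\mathbf y\in\Z_{\ge0}^N$, define the {\bf bead}
\[u_{\mathbf x,\mathbf y}=F_{i_1}^{(y_1)}\cdots F_{i_N}^{(y_N)}\,F_{i_N}^{(x_N)}\cdots F_{i_1}^{(x_1)} .\]

\begin{corollary}\label{division}
Let $C_{\mathbf a}$ be the complex with three legs obtained by attaching $F^{(\mathbf a)}v$ to one of the two right-hand legs of $[\bB]$. For every size function $\sigma$,
\[\sigma(C_{\mathbf a})\le\sum_{\mathbf x+\mathbf y+\mathbf z=\mathbf a}\sigma\bigl(F^{(\mathbf z)}v\boxtimes u_{\mathbf x,\mathbf y}\bigr).\]
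Here $F^{(\mathbf z)}v$ sits on the leg opposite to the one chosen, and the bead joins the other two legs.
\end{corollary}

\begin{proof}
By (T2), the two right-hand legs are exchanged by the mirror, so we may choose the lower one. Let $\mathbf j$ consist of $a_1$ letters $i_1$, followed by $a_2$ letters $i_2$, and so on. Write $\mathbf a!=\prod_k a_k!$. By \eqref{divided}, attaching $F_{\mathbf j}v$ to $[\bB]$ gives $C_{\mathbf a}^{\oplus\mathbf a!}$.

Apply $\dot S\otimes_T-$ to Proposition \ref{crossing}. There are $\mathbf a!/(\mathbf x!\,\mathbf y!\,\mathbf z!)$ decompositions in which $X$, $Y$ and $Z$ take $x_k$, $y_k$ and $z_k$ letters from the $k$th run, for every $k$. By \eqref{divided}, each of them contributes a direct sum of $\mathbf x!\,\mathbf y!\,\mathbf z!$ copies of $F^{(\mathbf z)}v\boxtimes u_{\mathbf x,\mathbf y}$. Therefore
\[\mathbf a!\;\sigma(C_{\mathbf a})\le\sum_{\mathbf x+\mathbf y+\mathbf z=\mathbf a}\mathbf a!\;\sigma\bigl(F^{(\mathbf z)}v\boxtimes u_{\mathbf x,\mathbf y}\bigr),\]
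and we divide by $\mathbf a!$.
\end{proof}

\subsection{Following the knot}

Let $D$ be a diagram of a single arc of color $\la$, and choose one of its ends as the start. Call $D$ {\bf adapted} if every crossing acts by $\bB$, rather than $\bB^{-1}$, and is first entered through one of its right-hand legs.

Any diagram can be made adapted by a planar isotopy which rotates a small disc around each crossing. Indeed, two of the four rotations of a crossing look like $\bB$. They differ by a half turn, which exchanges the left and right legs. This isotopy creates new cups and caps, but no new crossings.

\begin{proposition}\label{arc}
Let $D$ be an adapted diagram with $c$ crossings. Attach simple modules of extremal weight to the two ends of $\cN(D)$. The resulting complex of vector spaces has dimension at most $2^{10Nc|\la|}$.
\end{proposition}

\begin{proof}
Put $m=|\la|=|\la^*|$. By a {\bf partial network} we mean one obtained as follows. Choose an edge of $D$, and erase the part of the arc which precedes it. Crossings which the erased part traversed twice disappear. At each crossing which it traversed once, put a bead on the remaining strand, facing in either direction. Attach an indecomposable projective module $P$ to the chosen edge, and keep the given simple module at the far end.

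We claim that a partial network with $p$ crossings and $q$ beads has dimension at most
\[4^{(5p+3q)Nm}.\]
The proposition is the case $p=c$, $q=0$, since a simple module of extremal weight is projective. We use induction on the number of remaining edges, and consider the next vertex.

If there is none, we are contracting $P$ with a simple module. The result has dimension at most $1$.

If it is a cup or a cap, then Lemma \ref{transfer} gives a shift of a shorter partial network with the same $p$ and $q$.

If it is a bead $u$, then passing through it replaces $P$ by $uP$ or $\dot uP$, according to the direction. Both $u$ and $\dot u$ are products of $2N$ divided powers. By parts (1) and (2) of Lemma \ref{projectives}, the new projective module has at most $4^{3Nm}$ indecomposable summands. So our network is a direct sum of at most $4^{3Nm}$ partial networks with $p$ crossings and $q-1$ beads, and the claim follows.

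If it is a crossing, then this is our first visit to it, so we enter through a right-hand leg. By Lemma \ref{projectives}(1), $P$ is a summand of some $F^{(\mathbf a)}v$ with all $a_k\le m$. Replacing $P$ by this module can only increase the dimension. Now apply Corollary \ref{division}, with $\sigma$ the dimension after contracting with the rest of the network. The sum there has at most $(m+1)^{2N}\le4^{Nm}$ terms. In each term, $F^{(\mathbf z)}v$ has at most $4^{Nm}$ indecomposable summands. Each summand gives a partial network with $p-1$ crossings and $q+1$ beads. So the dimension is at most
\[4^{2Nm}\cdot4^{(5(p-1)+3(q+1))Nm}=4^{(5p+3q)Nm}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cut the diagram of $K$ along an outer edge to get a $(1,1)$-tangle, and make it adapted. By (T1), this changes its functor $\Phi$ at most by a shift. The complex $\tilde\cK(K;\la)$ is obtained by attaching $v$ to both legs of $[\Phi]$. Lemma \ref{network} and Proposition \ref{arc} now give the first assertion.

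For the second, write $K$ as a cap placed on top of an adapted arc whose two ends point up. After relabeling if necessary, the ends are labeled $(\la,\la^*)$. Let $X$ be the complex of $T^{(\la,\la^*)}$-modules attached to this arc. By (T1), every $E_i$ kills $X$, and hence kills every composition factor of $H^*(X)$.

Such a simple module is killed by each basic idempotent whose rightmost strand is black. Since it has weight $0$, the only $e_\bmu$ which can act nontrivially on it is the one with $\bmu=(w_0\la,\la^*)$. This $\bmu$ is maximal, so $\dot S_\bmu=e_\bmu T$ and $e_\bmu Te_\bmu=A_\bmu$. The latter is a matrix algebra by Lemma \ref{projectives}(3). Hence there is only one such simple module, namely $L_\la$. Moreover, the multiplicity of $L_\la$ in $H^*(X)$ is the dimension of the complex obtained by attaching simple modules of weights $w_0\la$ and $\la^*$ to the legs of $\dot S\otimes_TX$.

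By Lemma \ref{network} and Proposition \ref{arc}, this multiplicity is at most $2^{10Nc|\la|}$. So $X$ is built from at most that many copies of $L_\la$. The cap sends $X$ to $\cK(K;\la)$, and sends $L_\la$ to the complex of the unknot, up to shift.
\end{proof}

\section{Cables}\label{sec:cables}

\epi{\dots a threefold cord is not quickly broken.}{Ecclesiastes 4:12}

\subsection{Standard and costandard modules}

From now on, all the $\la_j$ are minuscule. Then each $A_\bmu$ is a matrix algebra, so $T^\bla$ is quasi-hereditary. It has one standard module $\Delta(\bmu)$ for each tuple $\bmu$. The costandard module $\nabla(\bmu)$ is the dual of the mirror of $\Delta(\bmu)$.

We work in the bounded derived category, and write $\Hom^*$ for the sum of the morphism spaces of all degrees. By Lemma \ref{diagonal}, any object $X$ is built from $\dim\Hom^*(X,\nabla(\bmu))$ copies of each $\Delta(\bmu)$. Dually, it is built from $\dim\Hom^*(\Delta(\bmu),X)$ copies of each $\nabla(\bmu)$.

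Let $\|X\|$ be the least number of standard modules from which $X$ is built. With no strands, this is just $\dim X$. For a functor $\Phi$, put $\|\Phi\|=\max_\bmu\|\Phi\Delta(\bmu)\|$. Then
\begin{equation}\label{submult}
\|\Phi X\|\le\|\Phi\|\,\|X\| .
\end{equation}

Define
\[\pi(\bmu)=\sum_{j}(\ell-j)\mu_j,\qquad h(\bmu)=\langle\pi(\bmu),\rho^\vee\rangle .\]
If $\bmu<\bmu'$, then $h(\bmu)>h(\bmu')$. Consequently,
\begin{equation}\label{order}
\Hom^*(\Delta(\bmu),\Delta(\bmu'))=0\quad\text{if }\bmu\ne\bmu'\text{ and }h(\bmu)\le h(\bmu'),
\end{equation}
while $\Hom^*(\Delta(\bmu),\Delta(\bmu))=\K$. We say that $X$ is {\bf led by} $\bmu$ if it is built from one copy of $\Delta(\bmu)$ together with standard modules $\Delta(\bmu')$ of the same total weight with $h(\bmu')>h(\bmu)$.

\begin{lemma}\label{recognition}
Let $\Phi\colon D^b(T^{\bla'})\to D^b(T^\bla)$ be an equivalence. Let $\bmu\mapsto\bar\bmu$ be a bijection from the tuples for $\bla$ to the tuples for $\bla'$ which, among tuples of each total weight, reverses the inequalities between values of $h$. If $\Phi\Delta(\bar\bmu)$ is led by $\bmu$ for every $\bmu$, then $\Phi\Delta(\bar\bmu)\approx\nabla(\bmu)$ for every $\bmu$.
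\end{lemma}

\begin{proof}
Put $X(\bmu)=\Phi\Delta(\bar\bmu)$, and fix a total weight. By descending induction on $h$, the module $\Delta(\bnu)$ lies in the triangulated subcategory generated by the $X(\bnu')$ with $h(\bnu')\ge h(\bnu)$.

If $h(\bnu')>h(\bmu)$, then $\Hom^*(X(\bnu'),X(\bmu))=\Hom^*(\Delta(\bar\bnu'),\Delta(\bar\bmu))$, which vanishes by \eqref{order}. Hence $\Hom^*(\Delta(\bnu),X(\bmu))=0$ when $h(\bnu)>h(\bmu)$. When $h(\bnu)\le h(\bmu)$, we apply \eqref{order} to the standard modules from which $X(\bmu)$ is built. This shows that $\Hom^*(\Delta(\bnu),X(\bmu))$ has dimension $1$ if $\bnu=\bmu$, and is $0$ otherwise. So $X(\bmu)$ is built from a single copy of $\nabla(\bmu)$.
\end{proof}

\subsection{Rickard complexes}

Each pair $E_i,F_i$ has a Rickard complex, which is a derived equivalence \cite{CR,Rou}. On objects whose weight pairs to $n$ with $\alpha_i^\vee$, its terms are the functors $F_i^{(n+a)}E_i^{(a)}$, one for each $a\ge\max(0,-n)$. Its inverse is the adjoint complex, whose terms have the same form.

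We need the following theorem of Losev \cite[\S7]{Los}. Consider a {\bf basic} highest weight $\mathfrak{sl}_2$-categorification. This is one whose poset is $\{+,-\}^r$, ordered as above, and in which $E$ and $F$ act on standard objects as in (S2). Then the Rickard complex realizes Ringel duality. That is, with the appropriate choice between the complex and its inverse, it sends each standard object to a shift of the costandard object with all signs reversed. We let $\Theta_i$ denote this choice for the $i$th copy of $\mathfrak{sl}_2$. The Weyl group acts on tuples diagonally.

\begin{lemma}\label{rickard}
We have $\|\Theta_i^{\pm1}\|\le3^\ell$. The object $\Theta_i\Delta(s_i\bmu)$ is built from one copy of $\Delta(\bmu)$ together with modules $\Delta(\bmu')$ of the same total weight with $\pi(\bmu')-\pi(\bmu)\in\Z_{>0}\alpha_i$.
\end{lemma}

\begin{proof}
Call $\{\bmu':\mu_j'\in\{\mu_j,s_i\mu_j\}\text{ for all }j\}$ the {\bf family} of $\bmu$. Recording the nonzero values of $\langle\mu_j',\alpha_i^\vee\rangle$ identifies it, as a poset, with some $\{+,-\}^r$.

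By (S2), each term of $\Theta_i^{\pm1}\Delta(\bmu)$ is a summand of a module filtered by standard modules from the family. So it has such a filtration itself, whose length can be read off in the Grothendieck group. If $\bmu$ has $k$ minus signs, then the term $F_i^{(n+a)}E_i^{(a)}\Delta(\bmu)$ has at most $\binom ka2^{r-k+a}$ standard subquotients. Summing over $a$ gives $3^k2^{r-k}\le3^\ell$.

For the second assertion, let $J$ be the set of $\bmu'$ with $\sum_{j\le t}(\mu_j'-\mu_j)\in Q^++\Z\alpha_i$ for all $t$. Let $J^\circ$ be the complement in $J$ of the family of $\bmu$. Equivalently, $J^\circ$ consists of those $\bmu'\in J$ for which one of these sums lies outside $\Z\alpha_i$. Both $J$ and $J^\circ$ are lower sets, and both are unions of families. So the corresponding Serre subcategories are stable under $E_i$ and $F_i$, and their quotient is a basic categorification.

Higher extensions from standard to costandard modules vanish. Hence $\Hom^*(\Theta_i\Delta(s_i\bmu),\nabla(\bmu'))$ is computed by applying $\Hom(-,\nabla(\bmu'))$ to each term of the complex. The result is zero if $\bmu'$ lies outside the family, and otherwise is unchanged by passing to the quotient category. There, by Losev's theorem, it is a shift of $\Hom^*(\nabla(\bmu),\nabla(\bmu'))$. This has dimension $1$ for $\bmu'=\bmu$, and otherwise vanishes unless $\bmu'<\bmu$. Within a family, $\bmu'<\bmu$ implies $\pi(\bmu')-\pi(\bmu)\in\Z_{>0}\alpha_i$.
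\end{proof}

\subsection{The half twist}

Put $\Theta=\Theta_{i_1}\cdots\Theta_{i_N}$. Let $\bH=\bH_\ell$ be the half twist on $\ell$ strands, that is, the product of the functors $\bB$ along a reduced word for the longest permutation. Write $\bmu^{\rm op}$ for the reverse of $\bmu$.

\begin{proposition}\label{halftwist}
We have $\Theta\Delta(w_0\bmu)\approx\nabla(\bmu)\approx\bH\Delta(\bmu^{\rm op})$. Consequently, $\|\bH_\ell^{\pm1}\|\le3^{N\ell}$.
\end{proposition}

\begin{proof}
Both $\bmu\mapsto w_0\bmu$ and $\bmu\mapsto\bmu^{\rm op}$ reverse $h$ among tuples of a given total weight. By Lemma \ref{recognition}, the isomorphisms will follow once we show that both objects are led by $\bmu$.

Let $w_t=s_{i_1}\cdots s_{i_t}$ and $X_t(\bmu)=\Theta_{i_1}\cdots\Theta_{i_t}\Delta(w_t^{-1}\bmu)$. Apply Lemma \ref{rickard} to $\Theta_{i_t}$ and the tuple $w_{t-1}^{-1}\bmu$. It shows that $X_t(\bmu)$ is built from one copy of $X_{t-1}(\bmu)$ together with objects $X_{t-1}(\bmu')$ for which
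\[\pi(\bmu')-\pi(\bmu)\in\Z_{>0}\,w_{t-1}\alpha_{i_t}.\]
Our word is reduced, so the root $w_{t-1}\alpha_{i_t}$ is positive, and $h(\bmu')>h(\bmu)$. By induction, every $X_t(\bmu)$ is led by $\bmu$.

Now consider $\bH$. In a minuscule representation, the simple module of weight $\mu'$ has the form $F_{\mathbf j}v$. So Proposition \ref{crossing} shows that $\bB\Delta(\mu,\mu')$ is built from one copy of $\Delta(\mu',\mu)$ together with modules $\Delta(\mu'+\gamma,\mu-\gamma)$ with $0\ne\gamma\in Q^+$. By (T4), the same holds in the presence of other strands.

Number the strands of the half twist by their initial positions. At each crossing, the strand arriving from the left has the smaller number. Thus $\bH\Delta(\bmu^{\rm op})$ is built from standard modules obtained by moving, at each crossing, some $\gamma\in Q^+$ from a strand $a$ to a strand $a'>a$. Exactly one of these has all $\gamma=0$, and it is $\Delta(\bmu)$. Strand $a$ ends in position $\ell+1-a$, so such a move adds $(a'-a)\gamma$ to the final value of $\pi$. Hence $\bH\Delta(\bmu^{\rm op})$ is led by $\bmu$.

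By Lemma \ref{rickard} and \eqref{submult}, we have $\|\Theta^{\pm1}\|\le3^{N\ell}$. The bound for $\bH$ follows at once. For the inverse, note that $\Theta^{-1}\Delta(\bmu)$ is built from at most $3^{N\ell}$ standard modules. Applying $\Theta$, we see that $\Delta(\bmu)$ is built from at most $3^{N\ell}$ costandard modules, and $\bH^{-1}$ turns these into standard modules.
\end{proof}

For $\mathfrak{sl}_2$ in characteristic $0$, such a bound can also be extracted from Shelton's computation of the extensions between parabolic Verma modules \cite{She}.

\begin{proof}[Proof of Theorem \ref{cables}]
By (T4), adding vertical strands on either side of a braid does not increase its norm. The $n$-cable of a crossing is the half twist on $2n$ strands, composed with the inverse half twists on the two bundles of $n$ strands, or else is the inverse of this braid. By Proposition \ref{halftwist}, it has norm at most $3^{N(2n+n+n)}=3^{4Nn}$.

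By Lemmata \ref{local} and \ref{transfer}, a single cap has norm at most $1$. A single cup has norm at most $d$, since it contributes one standard module for each weight of its label. The cabled diagram has $bn$ cups and $c$ cabled crossings. Applying \eqref{submult} to these in turn, starting from $\K$, gives $\dim\cK(L^n)\le d^{\,bn}\,3^{4Ncn}$.
\end{proof}

\subsection{Growth rates}

For a knot labeled by a minuscule representation $V$, the Euler characteristic of $\cK(K^n)$ at $q=1$ is $\pm(\dim V)^n$. So the growth in Theorem \ref{cables} is exactly exponential. For Khovanov homology, one can say a little more.

\begin{corollary}
For every framed knot $K$, the limit $\lim_{n\to\infty}\frac1n\log\dim\Kh(K^n;\K)$ exists and is finite. The colored homology of \cite{Kho05} grows at most exponentially with the color.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{Web16}, Theorem \ref{cables} applies to Khovanov homology. The link-splitting spectral sequence of Batson and Seed \cite{BS} gives
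\[\dim\Kh(K^{n+n'})\ge\dim\Kh(K^n)\cdot\dim\Kh(K^{n'}).\]
So the limit exists by Fekete's lemma, and it is finite by Theorem \ref{cables}. Khovanov's complex in color $n$ consists of $\binom{n-k}{k}$ copies of $\Kh(K^{n-2k})$ for each $k$, which gives the second assertion.
\end{proof}

For arbitrary $\fg$ and $\la$, Theorem \ref{main} shows that
\[\limsup_{n\to\infty}\frac1n\log\dim\tilde\cK(K;n\la)\]
is a finite invariant of $K$, at most $10Nc|\la|\log2$. For the defining representation of $\mathfrak{sl}_2$, it is at least the growth rate of the Kashaev invariants, which the volume conjecture identifies with $\operatorname{vol}(S^3\setminus K)/2\pi$. We have not proved that this upper limit is a limit, and we do not know a geometric formula for it.

\end{document}
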